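# A Shephard–Todd–Chevalley theorem and a rigidity criterion for all quadratic Poisson algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaddis, Veerapen and Wang proved a Shephard–Todd–Chevalley theorem for graded actions on skew-symmetric Poisson algebras. We prove one for every quadratic Poisson algebra $A$, in any number of variables. We also show that if the fixed ring of an arbitrary finite group of Poisson automorphisms is quadratic, then it is isomorphic to the fixed ring of a diagonal group. Finally, we determine exactly when $A$ is isomorphic to a proper fixed ring of itself. In particular, rigidity and graded rigidity are equivalent, which answers a question of Gaddis, Veerapen and Wang.

## 1. Introduction

The field $k$ is algebraically closed of characteristic zero. A *quadratic Poisson algebra* is a polynomial ring $A=S(V)$, $\dim V=n$, with a Poisson bracket such that $\{V,V\}\subseteq S^2V$. Its graded Poisson automorphisms form an algebraic group $\Gamma(A)\subseteq GL(V)$. The symbol $\cong$ between Poisson algebras means Poisson isomorphism, **not necessarily graded**.

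The algebra $A$ is *skew-symmetric* if $\{x_i,x_j\}=q_{ij}x_ix_j$ in some basis of $V$. It is *rigid* if $A^G\not\cong A$ for every nontrivial finite group $G$ of Poisson automorphisms. It is *graded rigid* if this holds for all such $G\subseteq\Gamma(A)$.

### Previous results

Gaddis, Veerapen and Wang [GVW], following the associative theory of Kirkman, Kuzmanovich and Zhang [KKZ1, KKZ2], proved the following.

* If $A$ is skew-symmetric and $G\subseteq\Gamma(A)$ is finite, then $A^G$ is skew-symmetric if and only if $G$ is generated by reflections [GVW, Theorem 3.8].
* Four families are graded rigid [GVW, Theorem 3]:
  * the Jacobian brackets with nonzero potential $\frac p3(x^3+y^3+z^3)+qxyz$;
  * the semiclassical matrix algebras $\mathcal O(M_m)$, $m\ge2$;
  * the homogenized Weyl Poisson algebras;
  * the homogenized Kostant–Kirillov brackets of nonzero Lie algebras with no one-dimensional ideal.

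They asked which of these algebras are rigid, and whether a quadratic Poisson algebra can be graded rigid without being rigid [GVW, Question 6.1].

Ma [Ma, Theorem 3.1] then proved, case by case, that every nonzero unimodular quadratic bracket in three variables is graded rigid. For ungraded actions there are rigidity theorems in symplectic settings ([GVW, Theorem 4.12], [T]), and computations of full automorphism groups for particular families, such as [LY]. I know of no earlier criterion that covers all quadratic brackets, even for graded actions.

### New results

A *reflection* $s\in GL(V)$ is an element of finite order whose fixed space $V^s$ is a hyperplane. A *root* of $s$ is an eigenvector for the eigenvalue different from $1$. Call a reflection $s\in\Gamma(A)$ **toric** if
$$\{V^s,V^s\}\subseteq S^2(V^s).$$
Only reflections of order two can fail to be toric (see §2).

We write $A=C[y_1,\dots,y_r;\delta,q]$ if $V=U\oplus ky_1\oplus\dots\oplus ky_r$, the subalgebra $C=S(U)$ is a Poisson subalgebra, and
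$$\{y_i,c\}=y_i\delta_i(c)\quad(c\in C),\qquad \{y_i,y_j\}=q_{ij}y_iy_j,$$
where the $\delta_i$ are degree-preserving derivations of $C$. The Jacobi identity amounts to saying that the $\delta_i$ are commuting Poisson derivations. We call $A$ *split* if it has such a presentation with $r=1$ and $\delta_1=0$.

For positive integers $d=(d_1,\dots,d_r)$, let $A^{(d)}$ be the same polynomial ring with $\delta_i$ replaced by $d_i\delta_i$ and $q_{ij}$ by $d_id_jq_{ij}$. Then
$$A^{(d)}\cong C[y_1^{d_1},\dots,y_r^{d_r}]=A^{\mu_{d_1}\times\dots\times\mu_{d_r}},\tag{1}$$
where the roots of unity act by scaling the $y_i$.

In the following statements, $A$ is any quadratic Poisson algebra.

**Theorem A.** *For a finite subgroup $G\subseteq\Gamma(A)$, the following are equivalent.*

* (a) *$A^G$ is isomorphic to a quadratic Poisson algebra.*
* (b) *$G$ is generated by toric reflections.*
* (c) *$G$ is generated by reflections, and all its reflections are toric.*

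*In this case $A=S(V^G)[y_1,\dots,y_r;\delta,q]$ and $A^G\cong A^{(d)}$, where $d_1,\dots,d_r$ are the degrees greater than $1$ of the basic invariants of $G$.*

A nonzero $f\in A$ is *normal* if $\{f,-\}=f\delta_f$ for some derivation $\delta_f$ of $A$. Consider the condition:

**(P)** An element of $A$ that is killed by a power of $\delta_f$ for every normal $f$ is constant.

**Theorem B.** *Let $G$ be any finite group of Poisson automorphisms of $A$. Let $H\subseteq\Gamma(A)$ be the group of linear parts of those elements of $G$ that fix the origin.*

1. *If $A^G$ is isomorphic to a quadratic Poisson algebra, then $H$ is generated by toric reflections and $A^G\cong A^H$.*
2. *If, in addition, $A$ is not split, then $G$ fixes the origin and $G\to H$ is an isomorphism.*
3. *If $A$ satisfies (P), then, with no hypothesis on $A^G$, the group $G$ is conjugate to $H$ by a Poisson automorphism. So $A^G$ is isomorphic to a quadratic Poisson algebra if and only if $H$ is generated by toric reflections.*

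**Theorem C.** *The following are equivalent.*

1. *$A$ is not rigid.*
2. *$A$ is not graded rigid.*
3. *$A=C[y_1,\dots,y_r;\delta,0]$ with $r\ge1$, and $C$ has a degree-preserving Poisson derivation $h$ such that $[h,\delta_i]=w_i\delta_i$ for positive integers $w_1,\dots,w_r$.*

**Corollary D.** *Let $G$ be any finite group of Poisson automorphisms of $A$.*

1. *If $A^G$ is isomorphic to a skew-symmetric algebra, then $A$ is skew-symmetric.*
2. *Suppose $A$ is skew-symmetric with Poisson center $k$. Then $A^G$ is isomorphic to a skew-symmetric algebra if and only if $G$ is generated by elements whose fixed loci have codimension one.*
3. *A skew-symmetric algebra is rigid if and only if $(q_{ij})$ has no zero row.*

**Corollary E.** *The four families of [GVW] are rigid. So is every nonzero unimodular quadratic bracket in at most three variables. In four variables, the non-rigid unimodular quadratic Poisson algebras are, up to isomorphism, the split unimodular ones and $k[u,z,y_1,y_2]$ with*
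$$\{y_1,u\}=y_1z,\qquad\{y_2,u\}=-y_2z,\tag{2}$$
*where all other pairs of generators Poisson commute.*

Parts 1 and 2 of Theorem B do not assert that $G$ is linearizable, and part 1 cannot be obtained that way. Indeed, the zero bracket is quadratic. If $X\times\mathbb A^1\cong\mathbb A^5$ with $X\not\cong\mathbb A^4$, as in [O], then the sign change on $\mathbb A^1$ has a polynomial fixed ring. It is not linearizable, because its fixed locus is $X$. We do not use this example below. For ungraded groups, we claim no converse to Theorem B(1) without (P).

## 2. Preliminaries

We use the following standard facts.

**(F1)** For finite $G\subseteq GL(V)$, the ring $S(V)^G$ is regular at its irrelevant ideal if and only if it is a polynomial ring, if and only if $G$ is generated by reflections (Shephard–Todd, Chevalley; see [LT]).

**(F2)** A finite reflection group $G\subseteq GL(V)$ has decompositions
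$$V=U\oplus R_1\oplus\dots\oplus R_m,\qquad G=G_1\times\dots\times G_m,\qquad U=V^G.$$
Here $G_i\neq1$ acts as an irreducible reflection group on $R_i$ and trivially on the other summands. Every reflection lies in some $G_i$, and the roots of $G_i$ span $R_i$ (see [LT, Theorem 1.27]).

**(F3)** Let a finite group $G$ act on an irreducible affine variety $X$, with quotient map $\rho:X\to X/G$. Then $\widehat{\mathcal O}_{X/G,\rho(p)}=(\widehat{\mathcal O}_{X,p})^{G_p}$, where $G_p$ is the stabilizer of $p$. If the action is faithful, $G_p$ acts faithfully on $T_pX$.

**(F4)** An automorphism of prime order of an affine space over $k$ has a fixed point [S, Theorem 1.2].

### Reflections

Let $s$ be a reflection with root $y$ and eigenvalue $\xi\ne1$. Since $s$ acts trivially modulo $y$,
$$s(f)=\xi f\ \Longrightarrow\ y\mid f\tag{3}$$
for every polynomial or formal power series $f$.

Suppose $s\in\Gamma(A)$. Comparing eigenvalues in $S^2V=S^2(V^s)\oplus yV^s\oplus ky^2$ gives
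$$\{y,V^s\}\subseteq yV^s,\qquad \{V^s,V^s\}\subseteq S^2(V^s)\oplus ky^2.$$
The term $y^2$ can occur only if $\xi=-1$. These observations are from [GVW, Lemmas 2.2 and 2.3].

Let $s_t$ be the linear map that fixes $V^s$ and sends $y$ to $ty$. It follows that $s$ is toric if and only if $s_t\in\Gamma(A)$ for all $t\in k^\times$. In that case $A=S(V^s)[y;\delta,0]$.

### Points where the bracket vanishes to second order

For a finitely generated Poisson algebra $B$, put
$$Z(B)=\{\mathfrak n\in\operatorname{MaxSpec}B:\{B,B\}\subseteq\mathfrak n^2\}.$$
This set is stable under all Poisson automorphisms. It is closed if $B$ is a polynomial ring.

For $\mathfrak n\in Z(B)$ we have $\{\mathfrak n^a,\mathfrak n^b\}\subseteq\mathfrak n^{a+b}$, so $\operatorname{gr}_{\mathfrak n}B$ is a graded Poisson algebra. Both the condition $\mathfrak n\in Z(B)$ and this graded algebra depend only on the Poisson algebra $\widehat B_{\mathfrak n}$.

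**Lemma 2.1.** *Let $A=S(V)$ be quadratic.*

1. *$Z(A)$ is the linear subspace of $V^*$ given by the common radical of the quadratic forms $\{v,v'\}$, $v,v'\in V$. For $p\in Z(A)$, translation by $p$ is a Poisson automorphism, and it identifies $\operatorname{gr}_pA$ with $A$.*
2. *A Poisson automorphism fixing $p\in Z(A)$ has its linear part at $p$ in $\Gamma(A)$.*
3. *Isomorphic quadratic Poisson algebras are graded isomorphic.*
4. *If $A=C[y;\delta,q]$, then $Z(A^{(d)})=Z(A)$.*

*Proof.* A quadratic form vanishes to second order at $p$ exactly when $p$ is in its radical. It is then invariant under translation by $p$. This proves part 1. Parts 2 and 3 follow by passing to associated graded algebras; part 3 is also in [GW, Theorem 4.2]. For part 4, the brackets of generators in $A^{(d)}$ are nonzero scalar multiples of those in $A$. ∎

**Lemma 2.2.** *Let $K$ be a finite group of Poisson automorphisms of $A$ fixing $p\in Z(A)$. Write $g_{\rm lin}$ for the linear part of $g\in K$ at $p$. There is a Poisson isomorphism $\Phi:\widehat A_0\to\widehat A_p$ with $\Phi g_{\rm lin}=g\Phi$ for all $g\in K$.*

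*Proof.* After a translation we may assume $p=0$. Let $\mathfrak m$ be the maximal ideal of $\widehat A_0$. The Euler derivation $E$ is a Poisson derivation, because the bracket is quadratic. Therefore
$$E'=\frac1{|K|}\sum_{g\in K}gEg^{-1}$$
is a Poisson derivation commuting with $K$. It acts on $\mathfrak m^j/\mathfrak m^{j+1}$ as multiplication by $j$, so $E'-j$ is bijective on $\mathfrak m^{j+1}$.

Hence for each $a\in S^jV$ there is a unique $\Phi(a)\in\widehat A_0$ such that
$$E'\Phi(a)=j\Phi(a),\qquad \Phi(a)\equiv a\pmod{\mathfrak m^{j+1}}.\tag{4}$$
Uniqueness gives
$$\Phi(ab)=\Phi(a)\Phi(b),\qquad \Phi\{a,b\}=\{\Phi a,\Phi b\},\qquad \Phi(g_{\rm lin}a)=g\Phi(a).$$
Extend $\Phi$ by linearity and continuity. It induces the identity on the associated graded ring, so it is bijective. ∎

## 3. Brackets invariant under a reflection group

**Lemma 3.1.** *Let $G\ne1$ be a finite irreducible reflection group on $R$. For $b\le2$, every equivariant linear map $\beta:\Lambda^2R\to S^bR$ is zero.*

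*Proof.* Let $y$ be a root of a reflection $s$, and let $x\in R$. Write $x=x_0+cy$ with $x_0$ fixed by $s$. Then $\beta(y,x)=\beta(y,x_0)$, which is divisible by $y$ by (3). Thus $yy'$ divides $\beta(y,y')$ for non-proportional roots $y,y'$. Since the roots span $R$, this settles the case $b\le1$.

Let $b=2$. Fix a root $y$ and write $\beta(y,x)=y\,\varepsilon(x)$ with $\varepsilon\in\operatorname{End}R$. Every root is an eigenvector of $\varepsilon$, and $\varepsilon(y)=0$. So $R'=\ker\varepsilon$ is nonzero and is spanned by the roots it contains.

Let $y'\in R'$ be a root, and let $s''$ be a reflection with root $y''$. Then $s''(y')=y'+ay''$ is a root, hence an eigenvector of $\varepsilon$. This forces $y''\in R'$ or $a=0$. In both cases $s''(y')\in R'$. So $R'$ is $G$-stable, and $R'=R$. Thus $\beta(y,-)=0$ for every root $y$. ∎

**Lemma 3.2.** *Let $G$ and $R$ be as in Lemma 3.1. Let $D\ne0$ be a $G$-equivariant derivation of $S(R)$ with $D(R)\subseteq S^2R$. Then there is $Q\in S^2R$ such that $D(Q)\neq0$ and $Q$ is fixed by every element of $GL(R)$ commuting with $D$.*

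*Proof.* Put $W=R^*$ and $\ell=\dim W$. There is a unique commutative bilinear product on $W$ such that $(Df)(w)=df_w(w\cdot w)$. It is nonzero and $G$-equivariant. Let $L_w$ denote multiplication by $w$, and define
$$Q(w)=\operatorname{tr}(L_w^2).$$
This form has the required invariance. The linear form $w\mapsto\operatorname{tr}L_w$ is $G$-invariant, so it is zero. Since the product is nonzero, this implies $\ell\ge2$.

We claim that for each $1\le j\le\ell$ there are $j$ reflections in $G$ whose roots in $W$ span a $j$-dimensional space $W'$, on which the group $G'$ that they generate acts irreducibly and nontrivially. Note that such a $G'$ acts trivially on $W/W'$.

The case $j=1$ is clear. Suppose the claim holds for some $j<\ell$. Choose a reflection $s$ with $s(W')\not\subseteq W'$, and let $z\in W$ be its root. Then $W''=W'\oplus kz$ is stable under $\langle G',s\rangle$. As a $G'$-module, $W''$ is the sum of $W'$ and a trivial module. So in a decomposition of $W''$ into irreducible $\langle G',s\rangle$-modules, one summand contains $W'$. That summand also contains $s(W')$, and hence equals $W''$. This proves the claim.

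Take $j=\ell-1$. Then $W=W'\oplus kw$ with $w$ fixed by $G'$. The operator $L_w$ commutes with $G'$. By Schur's lemma, it acts by a scalar $a$ on $kw$ and by a scalar $b$ on $W'$. Taking the trace gives $a+(\ell-1)b=0$.

The subspace $\{x:L_x=0\}$ is proper and $G$-stable, hence zero. So $L_w\ne0$, and therefore $a\ne0$. Finally,
$$Q(w)=a^2+(\ell-1)b^2=\frac{\ell\,a^2}{\ell-1},\qquad (DQ)(w)=dQ_w(aw)=2aQ(w)\ne0.\qquad∎$$

**Proposition 3.3.** *Let $G\subseteq\Gamma(A)$ be a finite reflection group, decomposed as in (F2). For $u,u'\in U$, $x\in R_i$ and $x'\in R_j$, the bracket has the form*
$$\begin{aligned}
\{u,u'\}&=\{u,u'\}_0+\textstyle\sum_i\omega_i(u,u'),\\
\{x,u\}&=x\,\delta_i(u)+D_{i,u}(x),\\
\{x,x'\}&=q_{ij}\,xx'.
\end{aligned}\tag{5}$$
*Here $\{u,u'\}_0\in S^2U$, $\omega_i(u,u')\in(S^2R_i)^{G_i}$ and $\delta_i\in\operatorname{End}U$. The map $D_{i,u}:R_i\to S^2R_i$ is equivariant, and the $q_{ij}$ are scalars with $q_{ii}=0$.*

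*Proof.* As a $G$-module,
$$S^2V=S^2U\oplus\bigoplus_iUR_i\oplus\bigoplus_iS^2R_i\oplus\bigoplus_{i<j}R_iR_j.$$
Its invariants are $S^2U\oplus\bigoplus_i(S^2R_i)^{G_i}$, which gives the first formula.

The irreducible module $R_i$ can occur only in $UR_i$ and $S^2R_i$. For $i\ne j$, the irreducible module $R_i\otimes R_j$ occurs only as $R_iR_j$. Schur's lemma gives the second formula, and the third for $i\ne j$.

Finally, $\{R_i,R_i\}$ is fixed by $\prod_{j\ne i}G_j$. As a $G_i$-module, the fixed space of that group in $S^2V$ is a sum of copies of $S^bR_i$ with $b\le2$. So $\{R_i,R_i\}=0$ by Lemma 3.1. ∎

The terms $\omega_i$ and $D_{i,u}$ do occur. For example, both are nonzero when $S_m$, $m\geq3$, permutes the $x_i$ in $k[x_1,\dots,x_m,z]$ with $\{z,x_i\}=x_i^2$ and $\{x_i,x_j\}=0$. We now show that they are exactly the obstruction to $A^G$ being quadratic.

### Proof of Theorem A

Let $\mathfrak n$ be the irrelevant ideal of $A^G$. We show that (a), (b) and (c) are also equivalent to each of the following.

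* (d) $A^G$ is regular at $\mathfrak n$, and $\mathfrak n\in Z(A^G)$.
* (e) $G$ is generated by reflections, and all $\omega_i$ and $D_{i,u}$ in (5) vanish.

**(a)⇒(d).** The ring $A^G$ is polynomial, and $Z(A^G)$ is nonempty and closed. The grading inherited from $A$ defines an action of $k^\times$ on $A^G$ by Poisson automorphisms. Every orbit closure in $\operatorname{MaxSpec}A^G$ contains $\mathfrak n$. Hence $\mathfrak n\in Z(A^G)$.

**(d)⇒(e).** By (F1), $G$ is generated by reflections. The degree-one part of $\mathfrak n$ is $U$. So the degree-two part of $\mathfrak n^2$ is $S^2U$, and its degree-three part lies in the ideal $UA$. Since $\{u,u'\}\in\mathfrak n^2$, every $\omega_i$ vanishes.

Suppose $D=D_{i,u}\ne0$, and extend $D$ to a derivation of $S(R_i)$. Lemma 3.2 gives $Q\in(S^2R_i)^G$ with $0\ne D(Q)\in S^3R_i$. Then
$$\{Q,u\}=2Q\,\delta_i(u)+D(Q)\notin UA.$$
This contradicts $\{Q,u\}\in\mathfrak n^2$.

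**(e)⇒(a).** Let $y_1,\dots,y_r$ be a union of bases of the $R_i$. By (5), $A=S(U)[y;\delta,q]$, and the data attached to $y_a$ depend only on the summand $R_i$ containing it.

Choose basic invariants $f_1,\dots,f_r$, indexed so that $f_a\in S(R_i)^{G_i}$ when $y_a\in R_i$. Their degrees $d_a$ are at least $2$, and $A^G=S(U)[f_1,\dots,f_r]$. For $f_a\in S(R_i)$ and $f_b\in S(R_j)$, Euler's formula gives
$$\{f_a,u\}=d_af_a\delta_i(u),\qquad\{f_a,f_b\}=d_ad_bq_{ij}f_af_b.$$
So $y_a\mapsto f_a$ defines an isomorphism $A^{(d)}\to A^G$. This also proves the last assertion of the theorem.

**(e)⇒(c)⇒(b).** By (5), the group $\prod_iGL(R_i)$ lies in $\Gamma(A)$. It contains $s_t$ for every reflection $s\in G$ and every $t\in k^\times$. This gives (c), and (b) is immediate.

**(b)⇒(e).** Each $G_i$ contains a toric reflection $s$. The Poisson automorphisms $s_t$ lie in $GL(R_i)$. By (5), they fix each $\omega_i(u,u')$ and commute with each $D_{i,u}$.

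If one of these terms is nonzero, we obtain, directly or from Lemma 3.2, a nonzero $Q\in(S^2R_i)^{G_i}$ fixed by all $s_t$. Since $R_i$ is irreducible, $Q$ is nondegenerate. Hence $t^2=\det(s_t)^2=1$ for all $t\in k^\times$, which is absurd. ∎

## 4. Arbitrary finite groups

The first step is to show that second-order vanishing of the bracket lifts from a smooth quotient.

**Lemma 4.1.** *Let $(\mathcal O,\mathfrak m)$ be a formal power series ring over $k$ with a continuous Poisson bracket. Let a finite group $K$ act on it by Poisson automorphisms. Suppose that $(\mathcal O^K,\mathfrak n)$ is regular and $\{\mathcal O^K,\mathcal O^K\}\subseteq\mathfrak n^2$. Then $\{\mathcal O,\mathcal O\}\subseteq\mathfrak m^2$.*

*Proof.* Choose a $K$-stable complement $W$ to $\mathfrak m^2$ in $\mathfrak m$. Then $\mathcal O=k[[W]]$, and $K$ acts linearly. By (F1), it acts as a reflection group. Write $W=U\oplus\bigoplus_iR_i$ as in (F2).

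Since $U\subseteq\mathfrak n$, we have $\{U,U\}\subseteq\mathfrak n^2\subseteq\mathfrak m^2$. By (3), $\{y,W\}\subseteq y\mathcal O$ for every root $y$. Hence $\{R_i,U\}\subseteq\mathfrak m$. It also follows that the bracket of two roots is divisible by their product. So $\{R_i,R_j\}\subseteq\mathfrak m^2$ for all $i,j$.

Fix $i$ and $u\in U$. The map $x\mapsto\{x,u\}\bmod\mathfrak m^2$ is an equivariant map $R_i\to W$. It is therefore multiplication by a scalar $c$, and it remains to show that $c=0$.

Let $f\in S(R_i)^K$ be nonzero and homogeneous of least positive degree $e$. Then
$$\{f,u\}\equiv cef\pmod{\mathfrak m^{e+1}}.$$
The equivariant projection $\mathcal O\to k[[R_i]]$ sends $\mathfrak n$ to series of order at least $e$. So it sends $\mathfrak n^2$ to series of order at least $2e$. Since $\{f,u\}\in\mathfrak n^2$, we get $c=0$. ∎

### Proof of Theorem B(1)

Put $B=A^G$, and let $\rho:V^*\to\operatorname{MaxSpec}B$ be the quotient map. It is finite and surjective. By Lemma 2.1, $Z(B)$ is nonempty and closed.

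Let $p\in\rho^{-1}(Z(B))$. By (F3) and Lemma 4.1, $p\in Z(A)$. Let $H_p\subseteq\Gamma(A)$ be the group of linear parts at $p$ of the elements of $G_p$. Lemma 2.2 gives
$$\widehat B_{\rho(p)}=(\widehat A_p)^{G_p}\cong(\widehat A_0)^{H_p}.$$
The last ring is the completion of $A^{H_p}$ at its irrelevant ideal $\mathfrak n$. So $H_p$ satisfies condition (d) in the proof of Theorem A. Thus $H_p$ is generated by toric reflections, and $A^{H_p}\cong A^{(d)}$ for some presentation of $A$ and some $d$.

Both $B$ and $A^{H_p}$ are isomorphic to quadratic Poisson algebras. So Lemma 2.1(1) gives
$$B\cong\operatorname{gr}_{\rho(p)}B\cong\operatorname{gr}_{\mathfrak n}A^{H_p}\cong A^{H_p}.$$

By Lemma 2.1(4), it follows that $\dim Z(B)=\dim Z(A)$. Hence $\rho^{-1}(Z(B))$ is a closed subset of full dimension in the linear space $Z(A)$, and so it equals $Z(A)$. The conclusions above therefore hold for **every** $p\in Z(A)$. Taking $p=0$ proves part 1. ∎

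### Proof of Theorem B(2)

Suppose that $G$ acts nontrivially on the affine space $Z=Z(A)$. Choose $g\in G$ whose restriction to $Z$ has prime order. By (F4), it fixes some $p\in Z$. By (F3), it acts nontrivially on $T_pZ$.

So $H_p$ preserves the subspace $Z=T_pZ$ of $V^*$ and acts nontrivially on it. We have just shown that $H_p$ is generated by toric reflections. Hence some toric reflection $s\in H_p$ acts nontrivially on $Z$.

Write $A=S(V^s)[y;\delta,0]$. Then $Z$ contains the line $(s-1)V^*$, which is the annihilator of $V^s$. By Lemma 2.1(1), this means that $\partial/\partial y$ kills the bracket of any two linear forms. In particular, for $u\in V^s$,
$$\delta(u)=\frac{\partial}{\partial y}\{y,u\}=0.$$
So $A$ is split.

Therefore, if $A$ is not split, $G$ fixes $Z$ pointwise, and in particular fixes the origin. The map $G\to H$ is injective by (F3). ∎

### Proof of Theorem B(3)

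We use a grading defined by the derivations $\delta_f$. This extends a device used for skew-symmetric algebras in [GVW, §3].

Let $f$ be normal. Then $\delta_f$ is a Poisson derivation, by the Jacobi identity. Comparing highest and lowest degrees in $f\delta_f(v)=\{f,v\}$ shows that $\delta_f(V)\subseteq V$.

These derivations commute. In characteristic zero, the irreducible factors of a normal element are normal, and $\delta_{ff'}=\delta_f+\delta_{f'}$. So it suffices to consider non-proportional irreducible normal elements $f,f'$. The identity $f\delta_f(f')=-f'\delta_{f'}(f)$ shows that $f'$ divides $\delta_f(f')$. By degrees, $\delta_f(f')\in kf'$. Applying $\delta_f$ to $\{f',a\}=f'\delta_{f'}(a)$ now gives $[\delta_f,\delta_{f'}]=0$.

Let $\mathfrak l$ be the span of the $\delta_f$. Its joint generalized eigenspaces form an algebra grading $A=\bigoplus_{\chi\in\mathfrak l^*}A[\chi]$. Choose a basis of $V$ consisting of homogeneous elements, with weights $\chi_1,\dots,\chi_n$.

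Condition (P) says that $A[0]=k$. So no nontrivial combination of the $\chi_i$ with nonnegative integer coefficients is zero. By Gordan's theorem of the alternative, there is a homomorphism $\lambda$ from the lattice $\sum\mathbb Z\chi_i$ to $\mathbb Z$ that is positive on every $\chi_i$.

Since $g\delta_fg^{-1}=\delta_{g(f)}$, the group $G$ acts linearly on $\mathfrak l$, and $gA[\chi]=A[g\chi]$. So $G$ preserves the monoid $\sum\mathbb N\chi_i$ of weights. Replacing $\lambda$ by $\sum_g\lambda\circ g$, we may assume that $\lambda$ is $G$-invariant.

Now $\lambda$ defines an $\mathbb N$-grading of $A$ with finite-dimensional components, whose positive part is the ideal of the origin. Both $G$ and the Euler derivation $E$ preserve this grading. So $G$ fixes the origin, and the averaged derivation $E'$ of Lemma 2.2 preserves the grading.

By the uniqueness in (4), $\Phi$ maps each component into itself. It is injective, hence bijective on each component. So $\Phi$ is a Poisson automorphism of $A$, and $\Phi^{-1}G\Phi=H$. The last assertion follows from Theorem A. ∎

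## 5. Rigidity

**Lemma 5.1.** *Let $A=C[y_1,\dots,y_r;\delta,q]$ with $C=S(U)$. Let $T_0\subseteq\Gamma(A)$ be the $r$-dimensional torus that scales the $y_i$ and fixes $U$. A torus $T\subseteq GL(V)$ containing $T_0$ lies in $\Gamma(A)$ if and only if it lies in $\Gamma(A^{(d)})$.*

*Proof.* Since $T$ commutes with $T_0$, it preserves $U$ and each line $ky_i$. Complete the $y_i$ to a $T$-eigenbasis of $V$ using vectors of $U$. Then $T$ preserves a bracket exactly when the bracket of any two basis vectors has the sum of their weights. The brackets of basis vectors in $A$ and in $A^{(d)}$ differ only by nonzero scalars. ∎

### Proof of Theorem C

**(1)⇔(2).** Clearly (2) implies (1). Conversely, let $A^G\cong A$ with $G\ne1$. If $A$ is split, the graded involution $y_1\mapsto-y_1$ has fixed ring isomorphic to $A$. Otherwise, Theorem B gives a nontrivial finite group $H\subseteq\Gamma(A)$ with $A^H\cong A$.

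**(3)⇒(2).** The generalized eigenspaces $C_a$ ($a\in k$) of $h$ grade both the product and the bracket of $C$. Moreover $\delta_i(C_a)\subseteq C_{a+w_i}$.

Since $k^\times$ is divisible, there is a homomorphism $\chi:(k,+)\to k^\times$ with $\chi(1)=2$. Let $\theta$ act on $C_a$ by $\chi(a)$. Then $\theta$ is a Poisson automorphism of $C$, and $\theta\delta_i\theta^{-1}=2^{w_i}\delta_i$.

Extending $\theta$ by $y_i\mapsto y_i$ gives $A\cong A^{(d)}$ with $d_i=2^{w_i}>1$. By formula (1), $A$ is not graded rigid.

**(2)⇒(3).** By Theorem A, there is a presentation $A=C[y_1,\dots,y_r;\delta,q]$ with $r\ge1$ such that $A\cong A^{(d)}$, where all $d_i\ge2$. By Lemma 2.1(3), there is a graded isomorphism $\phi:A\to A^{(d)}$. We regard $\phi$ as an element of $GL(V)$.

*Step 1: enlarge the presentation so that $\phi$ preserves it.* Let $T$ be a maximal torus of $\Gamma(A)$ containing $T_0$. By Lemma 5.1, $T$ is also a maximal torus of $\Gamma(A^{(d)})$. So is $\phi T\phi^{-1}$. Maximal tori are conjugate, so we may assume that $\phi$ normalizes $T$.

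Distinct commuting idempotents of rank one have product zero. So $\operatorname{Lie}T\subseteq\operatorname{End}V$ contains only finitely many rank-one idempotents $e_1,\dots,e_{r'}$. Number them so that $e_1,\dots,e_r$ are those of $\operatorname{Lie}T_0$. Then
$$V=U'\oplus ky_1\oplus\dots\oplus ky_{r'},\qquad U'=\bigcap_i\ker e_i,\quad ky_i=\operatorname{im}e_i.$$

Each $e_i$ acts on $A$ as a Poisson derivation, so the bracket is homogeneous for the degree in each $y_i$. Thus
$$A=C'[y_1,\dots,y_{r'};\delta',q'],\qquad C'=S(U').$$
Put $d_i=1$ for $i>r$. Then the new presentation gives the same algebra $A^{(d)}$ as the old one.

Conjugation by $\phi$ permutes the $e_i$. So $\phi(U')=U'$ and $\phi(y_i)\in k^\times y_{\sigma(i)}$ for a permutation $\sigma$. The restriction $\psi=\phi|_{C'}$ lies in $\Gamma(C')$, and
$$\psi\delta'_i\psi^{-1}=d_{\sigma(i)}\delta'_{\sigma(i)},\qquad q'_{ij}=d_{\sigma(i)}d_{\sigma(j)}\,q'_{\sigma(i)\sigma(j)}.$$

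*Step 2: iterate.* Let $N$ be the order of $\sigma$. Put $\theta=\psi^N$ and $M_i=\prod_{a=1}^Nd_{\sigma^a(i)}$. Then
$$\theta\delta'_i\theta^{-1}=M_i\delta'_i,\qquad q'_{ij}=M_iM_jq'_{ij}.$$
The set $I=\{i:M_i>1\}$ contains $1,\dots,r$, so it is nonempty. Also $q'_{ij}=0$ whenever $i\in I$.

*Step 3: construct $h$.* The prime numbers are multiplicatively independent in $k^\times$, and $\mathbb Q$ is divisible. So there is a homomorphism $\nu:k^\times\to(\mathbb Q,+)$ with value $1$ on every prime number.

The generalized eigenspaces of $\theta$ grade the product and the bracket of $C'$ by the group $k^\times$. For this grading, $\delta'_i$ has degree $M_i$. Let $h$ act by $\nu(\mu)$ on the generalized $\mu$-eigenspace. Then $h$ is a degree-preserving Poisson derivation of $C'$, and
$$[h,\delta_i']=\nu(M_i)\,\delta'_i.$$
The number $\nu(M_i)$ is a positive integer for $i\in I$, and is zero for $i\notin I$.

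Let $C''=C'[y_j:j\notin I]$, a quadratic Poisson subalgebra of $A$. Since $h$ commutes with $\delta'_j$ for $j\notin I$, it extends to a Poisson derivation of $C''$ by $h(y_j)=0$. For $i\in I$, extend $\delta'_i$ to $C''$ by $\delta'_i(y_j)=0$. Since $q'_{ij}=0$ for $i\in I$, we have
$$A=C''[(y_i)_{i\in I};\delta',0].$$
Condition (3) holds with $w_i=\nu(M_i)$. ∎

Note that in condition (3) each $\delta_i$ is nilpotent on $U$, because it shifts the eigenvalues of $h$ by $w_i\neq0$.

## 6. Proofs of the corollaries

### Proof of Corollary D

(1) By Theorems B and A, $A^G\cong A^{(d)}$ for some presentation of $A$ and some $d$. By Lemma 2.1(3), $A^{(d)}$ is skew-symmetric. So the maximal tori of $\Gamma(A^{(d)})$ have dimension $n$. One of them contains $T_0$, and it lies in $\Gamma(A)$ by Lemma 5.1. It is the full diagonal torus for some basis $x_1,\dots,x_n$ of $V$. Invariance under this torus gives $\{x_i,x_j\}\in kx_ix_j$.

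(2) The $x_i$ are normal, and the derivations $\delta_{x_i}$ are diagonalizable. An element killed by a power of each of them is therefore Poisson central. So (P) holds, and by Theorem B(3) we may assume $G\subseteq\Gamma(A)$. The elements with fixed locus of codimension one are then the reflections. The claim follows from [GVW, Theorem 3.8], quoted in §1.

(3) If $(q_{ij})$ has a zero row, then $A$ is split, hence not rigid.

Conversely, suppose $A$ is not rigid. Theorem C gives a normal element $y=\sum a_ix_i\neq0$ with $\delta_y$ nilpotent on $V$. We have
$$y\,\delta_y(x_j)=x_j\sum_ia_iq_{ij}x_i.$$
If $y$ is proportional to $x_j$, then $\delta_y(x_j)=0$. Otherwise $x_j$ divides $\delta_y(x_j)$. So $\delta_y$ is diagonal as well as nilpotent, and hence zero. Then $a_iq_{ij}=0$ for all $i,j$, so some row of $(q_{ij})$ is zero. ∎

### Proof of Corollary E

The four families are graded rigid by [GVW, Theorem 3]. So they are rigid by Theorem C.

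Recall that $A$ is unimodular if its modular derivation $m_A(f)=\sum_j\partial\{f,x_j\}/\partial x_j$ is zero. This derivation does not depend on the choice of linear coordinates.

Let $A$ be unimodular and not rigid, and present it as in Theorem C(3), with $C=S(U)$. Restricting $m_A$ to $C$ gives
$$0=m_C-\sum_i\delta_i.$$
The derivation $m_C$ commutes with $\Gamma(C)$, hence with $h\in\operatorname{Lie}\Gamma(C)$. The $\delta_i$ lie in eigenspaces of $\operatorname{ad}h$ with positive integer eigenvalues. Therefore
$$m_C=0,\qquad\sum_i\delta_i=0.$$
This has the following consequences.

* If $\dim U\le1$, the nilpotent maps $\delta_i|_U$ vanish, so $A$ has zero bracket.
* If $\dim U=2$, then $m_C=0$ says that both partial derivatives of the quadratic form $\{u_1,u_2\}$ vanish. So $C$ has zero bracket.
* If $r=1$, then $\delta_1=0$, so $A$ is split.

For $n\le3$, these facts force the bracket of $A$ to be zero.

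For $n=4$ and $A$ not split, they force $r=\dim U=2$, with $C$ having zero bracket and $\delta_2=-\delta_1$ nonzero and nilpotent on $U$. In a suitable basis $u,z$ of $U$ we have $\delta_1=z\,\partial/\partial u$, which gives the algebra (2).

Conversely, split algebras are not rigid. The algebra (2) is unimodular by direct computation, and it satisfies Theorem C(3) with $h=z\,\partial/\partial z$. ∎

## References

Statement numbers for [GVW] and [Ma] refer to the arXiv versions.

[GVW] J. Gaddis, P. Veerapen, X. Wang, *Reflection groups and rigidity of quadratic Poisson algebras*, Algebr. Represent. Theory 26 (2023), 329–358; arXiv:2006.09280.

[GW] J. Gaddis, X. Wang, *The Zariski cancellation problem for Poisson algebras*, J. London Math. Soc. 101 (2020), 1250–1279.

[KKZ1] E. Kirkman, J. Kuzmanovich, J. J. Zhang, *Rigidity of graded regular algebras*, Trans. Amer. Math. Soc. 360 (2008), 6331–6369.

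[KKZ2] E. Kirkman, J. Kuzmanovich, J. J. Zhang, *Shephard–Todd–Chevalley theorem for skew polynomial rings*, Algebr. Represent. Theory 13 (2010), 127–158.

[LT] G. I. Lehrer, D. E. Taylor, *Unitary Reflection Groups*, Cambridge University Press, 2009.

[LY] J. Levitt, M. Yakimov, *Rigidity of quadratic Poisson tori*, arXiv:1609.06770.

[Ma] C. Ma, *Invariants of unimodular quadratic polynomial Poisson algebras of dimension 3*, arXiv:2302.13588.

[O] OpenAI, *An explicit failure of complex affine-space cancellation*, preprint, September 2026, github.com/openai/math.

[S] J.-P. Serre, *How to use finite fields for problems concerning infinite fields*, Contemp. Math. 487 (2009), 183–193.

[T] A. Tikaradze, *Rigidity of quantum algebras*, arXiv:2304.07839.
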